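\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{corl}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem*{mainagain}{Theorem \ref{theo:main}}
\newtheorem*{sharpagain}{Theorem \ref{theo:sharp}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ques}[equation]{Question}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wdg}{\mathsf{wd}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\mad}{\mathrm{mad}}
\newcommand{\del}{\textsc{Delete}}
\newcommand{\delsave}{\textsc{DelSave}}
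\newcommand{\defeq}{\coloneqq}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Weak degeneracy of graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn and Lee introduced weak degeneracy to measure the power of greedy coloring. They conjectured that $K_k$-free graphs of maximum degree $d$ are weakly $(d-\Omega_k(\sqrt d))$-degenerate. We prove this conjecture, with a constant independent of $k$, and find the right bound for every clique number. Namely, if $d\geq 3$ and $2\leq\omega\leq d$, then every graph of maximum degree at most $d$ and clique number at most $\omega$ has weak degeneracy at most
\[
d-\Omega\left(\min\left\{\sqrt d,\ \frac d\omega\cdot\frac{\log(d+2-\omega)}{\log(2d/\omega)}\right\}\right).
\]
The same bound holds when only the maximum average degree is assumed to be at most $d$. Complete bipartite graphs and Tur\'an graphs show that, for all $d$ and $\omega$, only the implied constant can be improved.
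\end{abstract}

\maketitle

\section{Introduction}

We work with finite simple graphs and write $\N\defeq\{0,1,2,\ldots\}$. The \emphd{clique number} of a graph $G$ is the size of its largest clique, and the \emphd{maximum average degree} $\mad(G)$ is the largest average degree of a nonempty subgraph of $G$.

When a graph is colored greedily from lists, coloring a vertex $u$ may cost each of its neighbors one color. If a neighbor $w$ has a shorter list than $u$, however, then the color of $u$ can be chosen so that $w$ loses nothing. Bernshteyn and Lee \cite{BL} turned this observation into a graph parameter.

\begin{defn}[Weak degeneracy]
Let $G$ be a graph and let $f\colon V(G)\to\N$. We call $f(v)$ the \emphd{value} at $v$. The operation $\del(u)$ removes the vertex $u$ and lowers the value at each of its neighbors by $1$. For a neighbor $w$ of $u$, the operation $\delsave(u,w)$ does the same but leaves the value at $w$ unchanged; we then say that $u$ \emphd{saves} $w$. An operation is \emphd{legal} if it creates no negative value and, in the case of $\delsave(u,w)$, the value at $u$ exceeds the value at $w$ beforehand. The graph $G$ is \emphd{weakly $f$-degenerate} if some sequence of legal operations removes all its vertices. The \emphd{weak degeneracy} $\wdg(G)$ is the least constant $k$ for which $G$ is weakly $k$-degenerate.
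\end{defn}

The quantity $\wdg(G)+1$ bounds the chromatic, list-chromatic, DP-chromatic, and DP-paint numbers of $G$ \cite[Proposition 1.3]{BL}. Several classical coloring theorems survive in this restrictive model. For instance, Bernshteyn, Lee, and Smith-Roberge \cite{BLS}, correcting an argument from \cite{BL}, proved that planar graphs are weakly $4$-degenerate. There is also an analog of Brooks's theorem, which we quote in a slightly weakened form.

\begin{theo}[{Bernshteyn--Lee \cite[Theorem 1.7]{BL}}]\label{theo:Brooks}
Let $d\geq3$ be an integer. If $\mad(G)\leq d$ and $G$ has no $(d+1)$-clique, then $\wdg(G)\leq d-1$.
\end{theo}

How much further below $d$ can one go if smaller cliques are forbidden? Some $d$-regular graphs have weak degeneracy as low as $\lfloor d/2\rfloor+1$, as shown by Yang \cite{Yang}. In general, though, one cannot gain more than $O(\sqrt d)$, because
\begin{equation}\label{eq:Kdd}
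\wdg(K_{d,d})\,>\,d-\sqrt{2d}-1\qquad\text{for all }d\geq2
\end{equation}
by \cite[Proposition 1.9]{BL}. Bernshteyn and Lee obtained a gain of order $\sqrt d$ for graphs of maximum degree $d$ that have bounded chromatic number or girth at least $5$ \cite[Theorems 1.11 and 1.12]{BL}. They proposed the following common generalization.

\begin{conj}[{Bernshteyn--Lee \cite[Conjecture 1.13]{BL}}]\label{conj:BL}
For every fixed $k$, the $K_k$-free graphs of large maximum degree $d$ satisfy $\wdg(G)\leq d-\Omega_k(\sqrt d)$.
\end{conj}

The triangle-free case was posed again in \cite{BLS} and, to our knowledge, has remained open. We prove the conjecture and determine the order of the gain for every clique number. For integers $2\leq\omega\leq d$, set
\[
\Phi(d,\omega)\,\defeq\,\min\left\{\sqrt d,\ \frac d\omega\cdot\frac{\log(d+2-\omega)}{\log(2d/\omega)}\right\}.
\]

\begin{theo}\label{theo:main}
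There is an absolute constant $c>0$ with the following property. Let $d\geq3$ and $2\leq\omega\leq d$ be integers. If $\mad(G)\leq d$ and $G$ has clique number at most $\omega$, then $\wdg(G)\leq d-c\,\Phi(d,\omega)$.
\end{theo}

This is sharp throughout the range, even among graphs of maximum degree at most $d$.

\begin{theo}\label{theo:sharp}
For all integers $2\leq\omega\leq d$, there is a graph $G$ of maximum degree at most $d$ and clique number at most $\omega$ such that $\wdg(G)\geq d-28\,\Phi(d,\omega)$.
\end{theo}

We prove Theorem~\ref{theo:sharp} in \S\ref{sec:Turan} and Theorem~\ref{theo:main} in \S\S\ref{sec:dense}--\ref{sec:main}. The function $\Phi$ has three regimes. Up to absolute constant factors, it equals
\[
\sqrt d\ \text{ for }\omega\leq\sqrt d,\qquad
\frac d\omega\cdot\frac{\log d}{\log(d/\omega)}\ \text{ for }\sqrt d\leq\omega\leq\frac d2,\qquad
\log(d+2-\omega)\ \text{ for }\omega\geq\frac d2.
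\]
Since $2d/\omega\leq d+2-\omega$, in the first regime we have exactly $\Phi(d,\omega)=\sqrt d$. Hence Conjecture~\ref{conj:BL} holds in the following stronger form.

\begin{corl}\label{corl:sqrt}
There is an absolute constant $c>0$ such that, for every integer $d\geq 4$, each graph $G$ with $\mad(G)\leq d$ and clique number at most $\sqrt d$ satisfies $\wdg(G)\leq d-c\sqrt d$.
\end{corl}

By Theorem~\ref{theo:sharp}, the corollary fails if cliques of size $\omega$ with $\omega/\sqrt d\to\infty$ are permitted.

It is instructive to compare this with coloring. For large $d$, Reed \cite{Reed} showed that the chromatic number of a graph of maximum degree $d$ and clique number $\omega$ lies below $d+1$ by a constant fraction of $d+1-\omega$. Kelly and Postle \cite{KPdensity} proved such a bound for list coloring in terms of $d=\mad(G)$, provided that $\omega\leq d-\log^{10}d$. For weak degeneracy the gain is much smaller: it is only logarithmic in $d$ for a complete graph minus a perfect matching. On the other hand, Theorem~\ref{theo:main} needs no lower bound on $d-\omega$.

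Our starting point is the strategy of \cite[\S7]{BL}: set aside a sparse set $B$ that meets every neighborhood, remove it last, and use Hall's theorem to distribute savings among its vertices. The girth-$5$ argument in \cite{BL} removes the other vertices in a uniformly random order, and relies on independence that is lost when vertices have many common neighbors. We instead bias the order using random signs attached to $B$, and resample the signs over many rounds (\S\ref{sec:sparse}). Near-cliques require different arguments. There, savings are passed from vertex to vertex and grow along the way, which accounts for the logarithms in $\Phi$ (\S\ref{sec:dense}). The division into sparse and dense neighborhoods, and the use of disjoint non-edges in the dense ones, go back to Reed \cite{Reed}. We handle unequal degrees by ordering $B$ by degree, much as Kelly and Postle \cite{KPlocal} order vertices by list size.

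We do not determine the optimal constants, even in the simplest case.

\begin{ques}
What is the supremum of the constants $c$ such that $\wdg(G)\leq d-c\sqrt d$ for all triangle-free graphs $G$ of sufficiently large maximum degree $d$?
\end{ques}

By Corollary~\ref{corl:sqrt} and \eqref{eq:Kdd}, the answer lies in $(0,\sqrt2\,]$.

\section{Preliminary results}\label{sec:prelim}

All implied constants are absolute, and logarithms are natural unless a base is shown. We write $N(v)$ for the neighborhood of a vertex $v$ and $\deg_A(v)\defeq|N(v)\cap A|$. A vertex does not count as its own non-neighbor.

\subsection{Reducible graphs}

Values never increase during a removal process. Thus, to see that no value ever becomes negative, it is enough to check each vertex at the moment it is removed.

\begin{defn}[Reducibility]
Let $H$ be a nonempty graph and let $\eta\colon V(H)\to\N$. We say that $H$ is \emphd{$\eta$-reducible} if $\deg_H\geq\eta$ and $H$ is weakly $(\deg_H-\eta)$-degenerate. An integer $h$ in place of $\eta$ stands for the constant function.
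\end{defn}

A weakly $f$-degenerate graph is weakly $f'$-degenerate for every $f'\geq f$ \cite[Lemma 2.1]{BL}. Hence an $\eta$-reducible graph is $\eta'$-reducible whenever $0\leq\eta'\leq\eta$.

\begin{lemma}[Minimal graphs]\label{lemma:minimal}
Let $k\in\N$. Suppose that $G$ is not weakly $k$-degenerate, but all its proper induced subgraphs are. Put $\ex(v)\defeq\deg_G(v)-k$. Then $\ex(v)\geq1$ for all $v$, and no induced subgraph of $G$ is $\ex$-reducible.
\end{lemma}
\begin{proof}
Let $H$ be a nonempty induced subgraph. Start with the constant function $k$ on $G$, and run a legal sequence for $G-V(H)$. The value at each $v\in V(H)$ becomes $\deg_H(v)-\ex(v)$. If $H$ is a single vertex $v$ with $\ex(v)\leq0$, or if $H$ is $\ex$-reducible, then these values are non-negative and the process can be completed. This is a contradiction.
\end{proof}

The next lemma is a variant of the removal schemes of \cite[\S7]{BL}. Given a linear order $\prec$ on $V(H)$, let $\deg_{\succeq u}(v)$ be the number of neighbors $x$ of $v$ in $H$ with $x\succeq u$. Given also $\eta\colon V(H)\to\N$, call a pair $(u,w)$ \emphd{admissible} if
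\[
uw\in E(H),\qquad u\prec w,\qquad\text{and}\qquad\deg_{\succeq u}(u)\,\geq\,\deg_{\succeq u}(w)+\eta(u).
\]

\begin{lemma}[Removal orders]\label{lemma:order}
Let $H$ be a nonempty graph with $\prec$ and $\eta$ as above. Suppose that each vertex $w$ either has at least $\eta(w)$ later neighbors, or is assigned a set $S_w$ of $\eta(w)$ vertices $u$ such that $(u,w)$ is admissible. If the sets $S_w$ are pairwise disjoint, then $H$ is $\eta$-reducible.
\end{lemma}
\begin{proof}
Start with $\deg_H-\eta$ and remove the vertices in the order $\prec$, using $\delsave(u,w)$ if $u\in S_w$ and $\del(u)$ if $u$ lies in none of these sets. Just before $u$ is removed, the value at a remaining vertex $v$ is $\deg_{\succeq u}(v)-\eta(v)$ plus the number of vertices that have saved $v$. So every vertex has non-negative value when it is removed. If $u\in S_w$, then at this moment the value at $u$ is at least $\deg_{\succeq u}(u)-\eta(u)\geq\deg_{\succeq u}(w)$, while the value at $w$ is at most $\deg_{\succeq u}(w)-1$.
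\end{proof}

We also record the greedy form of Tur\'an's theorem.

\begin{lemma}\label{lemma:greedy}
In a graph of clique number at most $\omega$, every set $X$ of $m\geq1$ vertices contains a vertex with at least $m/\omega-1$ non-neighbors in $X$.
\end{lemma}
\begin{proof}
Otherwise, repeatedly select a vertex of $X$ and discard it together with its non-neighbors. Each step discards fewer than $m/\omega$ vertices, so the selected clique has more than $\omega$ vertices.
\end{proof}

\subsection{Probabilistic tools}

We use the Chernoff--Hoeffding bounds: if $X$ is a sum of $m$ independent $[0,1]$-valued variables and $\mu=\E X$, then $\P[|X-\mu|\geq\lambda]$ is at most $2\exp(-2\lambda^2/m)$ for all $\lambda\geq0$, and at most $2\exp(-\lambda^2/(3\mu))$ for $0\leq\lambda\leq\mu$.

The following form of the Local Lemma is obtained from \cite[Lemma 5.1.1]{AS} by giving each event a weight equal to twice its probability.

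\begin{theo}[Lov\'asz Local Lemma]\label{theo:LLL}
Consider finitely many events, each determined by some of a family of independent random variables. Suppose that, for each event $X$, the probabilities of $X$ and of the other events sharing a variable with $X$ sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{theo}

\begin{lemma}[Symmetry]\label{lemma:sym}
Let $D$ be a random variable on a finite probability space, distributed symmetrically about $\mu$. Suppose that some probability-preserving involution of the space changes $D$ by at least $2a>0$ in absolute value at every outcome. Then $\P[D\geq\mu+a]\geq1/4$.
\end{lemma}
\begin{proof}
In each pair of outcomes swapped by the involution, at least one satisfies $|D-\mu|\geq a$. So this inequality holds with probability at least $1/2$, and the claim follows by symmetry.
\end{proof}

\section{Lower bounds for Tur\'an graphs}\label{sec:Turan}

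\begin{sharpagain}
For all integers $2\leq\omega\leq d$, there is a graph $G$ of maximum degree at most $d$ and clique number at most $\omega$ such that $\wdg(G)\geq d-28\,\Phi(d,\omega)$.
\end{sharpagain}
\begin{proof}
If $\Phi(d,\omega)=\sqrt d$, take $K_{d,d}$ and apply \eqref{eq:Kdd}. Otherwise, let $G$ be the complete $\omega$-partite graph on $d+1$ vertices with parts as equal as possible. Put
\[
s\defeq\lceil(d+1)/\omega\rceil\geq2\qquad\text{and}\qquad t\defeq d+1-\omega.
\]
Each vertex has at most $s-1$ non-neighbors. The numbers $|P|-1$, over all parts $P$, sum to $t$. Hence $s\leq t+1$, and at most $2t$ vertices have a non-neighbor.

Let $k\defeq\wdg(G)$ and fix a legal sequence that removes all vertices, starting from the constant function $k$. At any moment, let the \emphd{level} of a remaining vertex $v$ be the number of its removed non-neighbors plus the number of vertices that have saved it. After $i$ removals, the value at $v$ is $k-i$ plus its level. So a vertex can only save a vertex of lower level.

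Let $\sigma(v)$ be the total number of vertices that save $v$. If $u$ is the $j$-th vertex to save some $w$, then $u$ has level at least $j$ at that time. Therefore
\begin{equation}\label{eq:sigma}
\sigma(u)\,\geq\,j-s+1,
\end{equation}
and, if $\sigma(u)=0$, then $u$ has a non-neighbor.

Form a rooted forest on $V(G)$ in which the children of $w$ are the vertices that save $w$. We claim that if $\sigma(w)\geq2si$, then the subtree rooted at $w$ has at least $s^i$ childless vertices. This is clear for $i=0$. For $i\geq1$, each of the last $s$ vertices $u$ to save $w$ has $\sigma(u)\geq2s(i-1)$ by \eqref{eq:sigma}, so the claim follows by induction.

Let $z$ be the last vertex removed and let $i\defeq\lfloor\sigma(z)/(2s)\rfloor$. If $i\geq1$, then every childless vertex in the subtree of $z$ saves another vertex, and so has a non-neighbor. Thus $s^i\leq2t$, which is also true when $i=0$. The final level of $z$ is at least $d-k$, so
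\[
d-k\,\leq\,\sigma(z)+s\,\leq\,3s+2s\,\frac{\log(2t)}{\log s}\,\leq\,7s\,\frac{\log(t+1)}{\log s}.
\]
Finally, $s\leq2d/\omega\leq s^2$. Hence the right-hand side is at most $28\,(d/\omega)\log(t+1)/\log(2d/\omega)$, as required.
\end{proof}

\section{Dense reducible graphs}\label{sec:dense}

\subsection{Amplifying savings}

An \emphd{$s$-antistar} consists of a vertex, called its \emphd{center}, and $s$ of its non-neighbors, called its \emphd{leaves}. Our first construction builds a tree of savings like the one in \S\ref{sec:Turan}.

\begin{lemma}\label{lemma:amplify}
Let $s,\ell\geq1$ be integers and let $h\defeq s\ell$. Let $H$ be a graph with $V(H)=Y\sqcup Q$, where $Y$ is a union of $h(s+1)^\ell$ disjoint $s$-antistars and each vertex of $Q$ is adjacent to all other vertices of $H$. Suppose that $\eta\colon V(H)\to\N$ equals $h$ on $Q$ and that
\[
|Q|\,\geq\,\sum_{y\in Y}\bigl(|Y|+\eta(y)\bigr).
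\]
Then $H$ is $\eta$-reducible.
\end{lemma}
\begin{proof}
Start with the function $\deg_H-\eta$. When $m$ vertices remain, define the \emphd{level} of a vertex to be its value minus $m-1-h$. Removing $u$ raises the level of $v$ by $1$ if $v$ is a non-neighbor of $u$ or is saved by $u$, and otherwise does not change it. In particular, levels never decrease, and the following holds.
\begin{itemize}
\item[$(*)$] If $u$ has higher level than $w$, then $u$ can be removed so that the level of $w$ rises by $1$.
\end{itemize}
Initially the vertices of $Q$ have level $0$, and each $y\in Y$ has level at least $-|Y|-\eta(y)$. By $(*)$, we can remove all of $Q$ so that every vertex of $Y$ reaches a non-negative level.

Next we show, by induction on $j$, that any remaining vertex $w$ can be brought to level at least $js$ by removing the vertices of any $(s+1)^j-1$ intact antistars not containing $w$. For $j=0$ there is nothing to do. For $j\geq1$, first bring $w$ to level at least $(j-1)s$. Then repeat the following $s$ times. Take an unused antistar with center $u$, and use other antistars to bring $u$ to level at least $(j-1)s$. Delete the leaves of its antistar, which brings $u$ to level at least $js$. Now remove $u$, using $(*)$ to raise $w$ if the level of $w$ is still below $js$. In total this uses
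\[
(s+1)^{j-1}-1+s(s+1)^{j-1}\,=\,(s+1)^j-1
\]
antistars, and $w$ ends at level at least $js$.

Reserve $h$ antistars and let $B$ be the set of their centers. The other antistars suffice to bring every vertex of $B$ to level at least $\ell s=h$. Then delete the remaining vertices outside $B$, and finally delete $B$. A vertex outside $B$ is removed at a non-negative level while $m\geq h+1$, and a vertex of $B$ is removed at level at least $h$. In both cases its value is non-negative.
\end{proof}

\subsection{Dense graphs with small cliques}

Lemma~\ref{lemma:amplify} needs many more than $h^2$ vertices. When the clique number is small we cannot afford this, and we use a random order instead.

\begin{lemma}\label{lemma:dense}
Let $n$ be sufficiently large. Let $H$ be an $n$-vertex graph of clique number at most $\omega$ in which every vertex has at most $n^{0.95}$ non-neighbors. Then $H$ is $h$-reducible for every integer $h$ with
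\[
100\,\leq\,h\,\leq\,\min\{\sqrt n,\ n/\omega\}/50.
\]
\end{lemma}
\begin{proof}
Let $F$ be the complement of $H$. Let $T$ consist of $\lceil n/2\rceil$ vertices of largest degree in $F$, and let $U\defeq V(H)\setminus T$.

We choose $20h$ disjoint $10h$-antistars inside $T$, one at a time. They occupy at most $220h^2\leq n/8$ vertices, so the unused part $T'$ of $T$ always has at least $3n/8$ vertices. By Lemma~\ref{lemma:greedy}, at most $10h\omega\leq n/5$ vertices of $T'$ have fewer than $10h$ non-neighbors in $T'$. Pick the next center uniformly at random among the other vertices of $T'$, of which there are at least $n/8$, and pick its leaves in $T'$ arbitrarily. The probability that a given vertex has at least $h$ non-neighbors among the centers is at most
\[
\binom{20h}{h}\bigl(8n^{-0.05}\bigr)^h\,\leq\,\bigl(2^{23}n^{-0.05}\bigr)^h\,<\,\frac1n.
\]
So we may fix the antistars in such a way that every vertex has fewer than $h$ non-neighbors in the set $B$ of centers. Let $L_w$ be the set of leaves belonging to $w\in B$.

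Order $V(H)\setminus B$ randomly as follows. For each $w\in B$, an independent fair coin decides whether the whole set $L_w$ goes to the front or to the back. All other vertices go in the middle, in a uniformly random order. The order within the front and within the back is immaterial. After all these vertices we put $B$.

For $w\in B$, let $U_w$ be the set of neighbors $u\in U$ of $w$ with $|N_F(u)\cap L_w|\leq5h$. At most $10hn^{0.95}$ edges of $F$ meet $L_w$, so $|U_w|\geq\lfloor n/2\rfloor-3n^{0.95}\geq2n/5$. Fix $u\in U_w$ and set
\[
D\,\defeq\,|\{x\in N_F(w)\setminus B: x\succ u\}|-|\{x\in N_F(u)\setminus B: x\succ u\}|.
\]
Flipping all coins and reversing the middle shows that $D$ is symmetric about
\[
\mu\,\defeq\,\tfrac12\bigl(|N_F(w)\setminus B|-|N_F(u)\setminus B|\bigr)\,\geq\,-h/2,
\]
where we use $\deg_F(w)\geq\deg_F(u)$. Flipping only the coin of $w$ changes $D$ by $|L_w\setminus N_F(u)|\geq5h$. By Lemma~\ref{lemma:sym}, we have $D\geq2h$ with probability at least $1/4$. In that case
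\[
\deg_{\succeq u}(u)-\deg_{\succeq u}(w)\,\geq\,D-|N_F(u)\cap B|\,\geq\,h,
\]
so the pair $(u,w)$ is admissible.

Thus some outcome has at least $|B|n/10$ admissible pairs in $U\times B$. Since $|U|\leq n/2$, there is a set $B'\subseteq B$ of $|B|/10=2h$ vertices, each of which lies in at least $n/20$ of these pairs. As $2h^2\leq n/20$, we can greedily choose disjoint sets $S_w\subseteq U$ for $w\in B'$, each of size $h$, such that $(u,w)$ is admissible for all $u\in S_w$. Arrange $B$ so that $B'$ comes last; this does not affect these pairs. Every vertex outside $B'$ has at least $h$ neighbors in $B'$, so Lemma~\ref{lemma:order} applies.
\end{proof}

\section{Graphs with sparse neighborhoods}\label{sec:sparse}

\subsection{A biased random order}

The following lemma already implies Conjecture~\ref{conj:BL} for regular triangle-free graphs.

\begin{lemma}\label{lemma:sparse}
Let $d$ be sufficiently large, and let $H$ be a nonempty graph of maximum degree at most $2d$. Suppose that every vertex $w$ has at least $d/6$ neighbors $u$ with $|N(w)\setminus N(u)|>d^{0.9}$. Then $H$ is $h$-reducible for $h\defeq\lfloor\sqrt d/1000\rfloor$.
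\end{lemma}
\begin{proof}
For each vertex $w$, fix a set $U_w$ of at least $d/12$ neighbors of $w$ such that one of the following holds, and call this the \emphd{type} of $w$:
\begin{enumerate}[label=(\Roman*)]
\item $\deg(u)<\deg(w)$ for all $u\in U_w$;
\item $\deg(u)\geq\deg(w)$ and $|N(w)\setminus N(u)|>d^{0.9}$ for all $u\in U_w$.
\end{enumerate}
We make three successive random choices, fixing each outcome before going on. In each step, every vertex carries $d^{O(1)}$ bad events. Each of them has probability $\exp(-\Omega(\log^2d))$ and depends only on variables attached to vertices within distance $3$. Hence Theorem~\ref{theo:LLL} allows us to avoid all of them.

\smallskip
\textbf{Step 1: The final set.} Put each vertex into $B$ independently with probability $1/\sqrt d$. By the Chernoff--Hoeffding bounds and the Local Lemma, we may fix $B$ so that
\begin{equation}\label{eq:B}
\deg_B(v)\leq3\sqrt d\qquad\text{and}\qquad|U_v\cap B|\geq\sqrt d/24\qquad\text{for all }v\in V(H).
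\end{equation}

\smallskip
\textbf{Step 2: The biases.} Let $m\defeq\lceil\log^2d\rceil$. Choose independent uniform signs $\xi_{j,y}\in\{-1,1\}$ for $1\leq j\leq m$ and $y\in B$, and define
\[
z_j(v)\,\defeq\,d^{-0.3}\sum_{y\in N(v)\cap B}\xi_{j,y}\qquad\text{and}\qquad Z_j(v)\,\defeq\sum_{x\in N(v)\setminus B}z_j(x).
\]
By \eqref{eq:B}, we have $\P[|z_j(v)|>1]\leq2\exp(-d^{0.1}/6)$.

Let $w\in B$ have type II and let $u\in U_w\setminus B$. Call $j$ \emphd{favorable} for $(u,w)$ if
\[
Z_j(w)-Z_j(u)\,\geq\,d^{0.6}/2.
\]
The left-hand side is a linear form in the signs $\xi_{j,y}$, so it is symmetric about $0$. The coefficient of $\xi_{j,w}$ in this form is
\[
d^{-0.3}\,|N(w)\setminus(N(u)\cup B)|\,\geq\,d^{0.6}/2.
\]
Lemma~\ref{lemma:sym}, applied to the involution that flips $\xi_{j,w}$, shows that $j$ is favorable with probability at least $1/4$. These events are independent for different $j$. So fewer than $m/8$ indices are favorable for $(u,w)$ with probability $\exp(-\Omega(m))$. We may therefore fix the signs so that $|z_j(v)|\leq1$ for all $j$ and $v$, and every such pair $(u,w)$ has at least $m/8$ favorable indices.

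\smallskip
\textbf{Step 3: The removal times.} Let $I_j\defeq[(j-1)/m,\,j/m]$, and let $\varphi(\tau)$ be the distance from $\tau$ to the nearest multiple of $1/m$. Each vertex $v\notin B$ independently chooses a time $\theta(v)\in[0,1]$ according to
\[
\P[\theta(v)\leq\tau]\,=\,\tau+z_j(v)\varphi(\tau)\qquad\text{for }\tau\in I_j.
\]
This is a probability distribution, with density $1+z_j(v)$ on the first half of $I_j$ and $1-z_j(v)$ on the second half. The middle half of $I_j$ has probability exactly $1/(2m)$, and on it $\varphi\geq1/(4m)$. The times are almost surely distinct.

Let $R(v,\tau)$ be the number of $x\in N(v)\setminus B$ with $\theta(x)>\tau$. Its expectation is
\[
\overline R(v,\tau)\,\defeq\,(1-\tau)\,|N(v)\setminus B|-\varphi(\tau)Z_j(v)\qquad\text{for }\tau\in I_j.
\]
For fixed $v$ and $\tau$, the two differ by more than $d^{0.55}$ with probability at most $2\exp(-d^{0.1})$. We forbid this for all $v$ and all $\tau\in[0,1]$ that are multiples of $1/d$. Since $R(v,\cdot)$ is monotone and $\overline R(v,\cdot)$ changes by at most $4$ between consecutive multiples, this gives
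\begin{equation}\label{eq:R}
|R(v,\tau)-\overline R(v,\tau)|\,\leq\,2d^{0.55}\qquad\text{for all }v\in V(H)\text{ and }\tau\in[0,1].
\end{equation}
For $w\in B$ of type II, let $A_w$ be the set of all $u\in U_w\setminus B$ such that $\theta(u)$ lies in the middle half of $I_j$ for some $j$ favorable for $(u,w)$. There are at least $d/13$ vertices in $U_w\setminus B$, and each belongs to $A_w$ independently with probability at least $1/16$. So $|A_w|<d/300$ with probability $\exp(-\Omega(d))$. Fix distinct times such that \eqref{eq:R} holds and $|A_w|\geq d/300$ for all these $w$.

\smallskip
Now order $V(H)\setminus B$ by increasing time, and follow it by $B$ in order of non-increasing degree. By \eqref{eq:B}, every vertex outside $B$, and every vertex of type I in $B$, has at least $h$ later neighbors.

Let $w\in B$ have type II, let $u\in A_w$, and put $\tau\defeq\theta(u)$. Since $\deg(u)\geq\deg(w)$, we have $|N(u)\setminus B|\geq|N(w)\setminus B|-3\sqrt d$. By the definition of $A_w$, it follows that
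\[
\overline R(u,\tau)-\overline R(w,\tau)\,\geq\,\frac{d^{0.6}}{8m}-3\sqrt d.
\]
Also, $\deg_{\succeq u}(u)\geq R(u,\tau)$ and $\deg_{\succeq u}(w)\leq R(w,\tau)+3\sqrt d+1$. Thus \eqref{eq:R} yields
\[
\deg_{\succeq u}(u)-\deg_{\succeq u}(w)\,\geq\,\frac{d^{0.6}}{8m}-O(d^{0.55})\,\geq\,h,
\]
and $(u,w)$ is admissible.

By \eqref{eq:B}, each vertex lies in at most $3\sqrt d$ of the sets $A_w$. Hence any $i$ of these sets have a union of size at least $i\sqrt d/900\geq ih$. By Hall's theorem there are pairwise disjoint subsets $S_w\subseteq A_w$ of size $h$, and Lemma~\ref{lemma:order} completes the proof.
\end{proof}

\subsection{Combining the sparse and dense cases}

\begin{prop}\label{prop:small}
There is a constant $c_0>0$ such that the following holds for all sufficiently large $d$ and all $2\leq\omega\leq d/24$. If $H$ is a nonempty graph with all degrees in $[d/3,\,2d]$ and clique number at most $\omega$, then $H$ has an $h$-reducible induced subgraph for some integer $h\geq c_0\Phi(d,\omega)$.
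\end{prop}
\begin{proof}
Since $\Phi(d,\omega)\leq\sqrt d$, we are done if Lemma~\ref{lemma:sparse} applies. Otherwise some vertex $w$ has a set $S$ of at least $d/6$ neighbors $u$ with $|N(w)\setminus N(u)|\leq d^{0.9}$. Put $n\defeq|S|$. Every vertex of $S$ has at most $d^{0.9}\leq n^{0.95}$ non-neighbors in $S$.

\smallskip
\textbf{Case 1:} $d/\omega\geq d^{0.001}$.

\smallskip
Here $\Phi(d,\omega)\leq1000\min\{\sqrt d,\,d/\omega\}$, so it suffices to apply Lemma~\ref{lemma:dense} to $H[S]$ with the largest permitted $h$.

\smallskip
\textbf{Case 2:} $d/\omega<d^{0.001}$.

\smallskip
Set
\[
s\defeq\left\lfloor\frac d{24\omega}\right\rfloor,\qquad\ell\defeq\left\lfloor\frac{0.01\log d}{\log(s+1)}\right\rfloor,\qquad h\defeq s\ell.
\]
Then $2\leq s+1\leq d/\omega<d^{0.001}$, so $\ell\geq1$ and $h=\Omega(\Phi(d,\omega))$. Moreover, $h(s+1)^{\ell+1}\leq d^{0.02}$. By Lemma~\ref{lemma:greedy}, any $d/12$ or more vertices of $S$ contain an $s$-antistar. So we can greedily find $h(s+1)^\ell$ disjoint $s$-antistars in $S$, and their union $Y$ has at most $d^{0.02}$ vertices.

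Next, greedily choose a clique $Q\subseteq S\setminus Y$ of size $|Y|(|Y|+h)\leq2d^{0.04}$ whose vertices are adjacent to all of $Y$. This is possible because the vertices of $Y$ and those already chosen rule out only $O(d^{0.94})$ vertices of $S$. By Lemma~\ref{lemma:amplify}, the graph $H[Y\cup Q]$ is $h$-reducible.
\end{proof}

\section{Going below the maximum average degree}\label{sec:main}

\begin{mainagain}
There is an absolute constant $c>0$ with the following property. Let $d\geq3$ and $2\leq\omega\leq d$ be integers. If $\mad(G)\leq d$ and $G$ has clique number at most $\omega$, then $\wdg(G)\leq d-c\,\Phi(d,\omega)$.
\end{mainagain}

Let $c>0$ be sufficiently small and write $\Phi\defeq\Phi(d,\omega)$. If $c\Phi\leq1$, then Theorem~\ref{theo:Brooks} gives the result. So assume that $\Phi>1/c$. In particular, $d$ is as large as we wish. Set
\[
g\defeq\lceil c\Phi\rceil\leq2c\Phi,\qquad k\defeq d-g,\qquad h\defeq100g.
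\]
Suppose that some graph $G$ satisfying the hypotheses is not weakly $k$-degenerate, and choose one with the least number $n$ of vertices. Let $\ex(v)\defeq\deg_G(v)-k$. By Lemma~\ref{lemma:minimal}, we have $\ex\geq1$ and $G$ has no $\ex$-reducible induced subgraph. We will reach a contradiction by finding one.

Since $\mad(G)\leq d$, we have
\begin{equation}\label{eq:excess}
\sum_{v\in V(G)}\ex(v)\,\leq\,gn.
\end{equation}
Call $v$ \emphd{low} if $\ex(v)\leq h$. Low vertices have degree at most $2d$, and by \eqref{eq:excess} all but at most $n/100$ vertices are low.

\subsection{Finding many large cliques}

Let $q\defeq\lfloor d/24\rfloor$, and let $\QQ$ be a maximal family of disjoint $q$-cliques consisting of low vertices.

\begin{claim}\label{claim:many}
We have $|\QQ|\geq n/(100q)$.
\end{claim}
\begin{proof}
Suppose not. Then the set $W_0$ of low vertices not covered by $\QQ$ misses at most $n/50$ vertices. By \eqref{eq:excess}, the number of edges of $G[W_0]$ is at least
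\[
\frac{kn}2-\sum_{v\notin W_0}(k+\ex(v))\,\geq\,\left(\frac k2-\frac k{50}-g\right)n\,\geq\,\frac{dn}3.
\]
So $G[W_0]$ has a nonempty induced subgraph $H$ of minimum degree at least $d/3$. Its maximum degree is at most $2d$, and its clique number is at most $\omega'\defeq\min\{\omega,q\}$.

We have $\Phi=O(\Phi(d,\omega'))$. Indeed, either $\omega'=\omega$, or else $\Phi=O(\log d)$ and $\Phi(d,q)=\Omega(\log d)$. Since $h\leq200c\Phi$ and $c$ is small, Proposition~\ref{prop:small} gives an $h$-reducible induced subgraph of $H$. Its vertices are low, so it is $\ex$-reducible, a contradiction.
\end{proof}

In particular, $\omega\geq q$; for smaller $\omega$ the proof is already complete. Put $t\defeq d+1-\omega\leq d$. Now
\[
1/c\,<\,\Phi\,\leq\,25\log_2(t+1).
\]
By taking $c$ small, we may thus assume that $t$ is as large as we wish and that
\[
M\,\defeq\,h2^h\,\leq\,t^{0.01}.
\]
Note that $g\leq h\leq M$. Below, $o(\cdot)$ refers to $t\to\infty$, uniformly in $d\geq t$.

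The plan for the rest of the proof is as follows. We show that the vertices of a typical clique in $\QQ$ have different neighborhoods, and pass to a random subgraph to make their degrees differ. Then the vertices of larger degree can save those of smaller degree.

\subsection{Separating the degrees}

Call two vertices of a clique $Q\in\QQ$ \emphd{distant} if one of them has at least $t^{0.9}$ neighbors outside $Q$ that are not adjacent to the other.

\begin{claim}\label{claim:distant}
At least half of the cliques in $\QQ$ contain at least $q^2/(32M)$ distant pairs.
\end{claim}
\begin{proof}
For $Q\in\QQ$, let $X_Q\supseteq Q$ be the set of vertices of $G$ that have at most $q/(8M)$ non-neighbors in $Q$. Call a vertex $x$ \emphd{heavy} if $\ex(x)>q/(8M)$. A heavy vertex $x$ has degree $O(M\ex(x))$, and it has at least $q/2$ neighbors in each $Q$ with $x\in X_Q$. So it lies in $O(M\ex(x)/q)$ of the sets $X_Q$. By \eqref{eq:excess} and Claim~\ref{claim:many}, the average number of heavy vertices in $X_Q$ is $O(Mg)$. Hence $X_Q$ has $O(Mg)$ heavy vertices for at least half of the cliques $Q$. Fix such a clique.

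Suppose that the non-heavy vertices of $X_Q$ contain $M$ disjoint non-adjacent pairs, with union $Y$. Let $Q'$ be the set of vertices in $Q\setminus Y$ adjacent to all of $Y$. Then
\[
|Q'|\,\geq\,q-2M-\frac q4\,\geq\,4M^2+\frac q4\,\geq\,\sum_{y\in Y}\bigl(|Y|+\ex(y)\bigr).
\]
Apply Lemma~\ref{lemma:amplify} with $s=1$, $\ell=h$, and $\eta=\ex$ on $Y$. As the vertices of $Q'$ are low, it shows that $G[Y\cup Q']$ is $\ex$-reducible, which is impossible.

Consequently, deleting the heavy vertices and fewer than $2M$ others turns $X_Q$ into a clique. Thus
\[
|X_Q|\,\leq\,\omega+O(Mg)\,\leq\,\omega+t/4.
\]
Each $w\in Q$ has degree at least $k+1=\omega+t-g$, so the set $T_w\defeq N(w)\setminus X_Q$ has at least $t/2$ elements. Each of these has more than $q/(8M)$ non-neighbors in $Q$. Hence the average of $|T_w\setminus N(u)|$ over $u\in Q$ exceeds $|T_w|/(8M)$. Since each term is at most $|T_w|$, at least $q/(16M)$ vertices $u\in Q$ satisfy
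\[
|T_w\setminus N(u)|\,\geq\,\frac{|T_w|}{16M}\,\geq\,t^{0.9}.
\]
Summing over $w\in Q$ counts each distant pair at most twice, and the claim follows.
\end{proof}

Set $b\defeq\lceil t^{0.4}\rceil$ and $r\defeq\lfloor q/(2000M)\rfloor$. Note that $h\leq b$ and $h\leq r$.

\begin{claim}\label{claim:split}
There are a set $W\subseteq V(G)$ and a family $\QQ'\subseteq\QQ$ of size $\Omega(n/(qM))$ such that each $Q\in\QQ'$ has disjoint subsets $A_Q,B_Q\subseteq Q\cap W$ with $|A_Q|=r$, $|B_Q|=h$, and
\begin{equation}\label{eq:split}
\deg_W(u)\,\geq\,\deg_W(w)+3b\qquad\text{for all }u\in A_Q\text{ and }w\in B_Q.
\end{equation}
\end{claim}
\begin{proof}
Put each vertex into $W$ independently with probability $1/2$. Call a pair $\{u,w\}$ \emphd{split} if $u,w\in W$ and $|\deg_W(u)-\deg_W(w)|\geq3b$.

Consider a distant pair $\{u,w\}$. Condition on $u,w\in W$ and on the choices of all other vertices except those that witness that the pair is distant. Up to sign and an additive constant, $\deg_W(u)-\deg_W(w)$ is then binomial with at least $t^{0.9}$ trials and success probability $1/2$. It takes any given value with probability $O(t^{-0.45})=o(1/b)$. So the pair is split with probability at least $1/8$.

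Fix $W$ such that the cliques from Claim~\ref{claim:distant} contain, on average, at least $q^2/(256M)$ split pairs. Each clique has fewer than $q^2$ pairs, so a proportion $\Omega(1/M)$ of them contain at least $q^2/(512M)$ split pairs. Let these cliques form $\QQ'$.

For $Q\in\QQ'$, sort $Q\cap W$ by $\deg_W$. At most $2rq<q^2/(512M)$ pairs meet the top $r$ or the bottom $r$ vertices, so some split pair lies between these two groups. Let $A_Q$ be the top $r$ vertices, and let $B_Q$ consist of any $h$ of the bottom $r$ vertices.
\end{proof}

\subsection{Constructing the reducible subgraph}

The vertices of $W$ outside the sets $A_Q$ and $B_Q$ keep the degrees separated, but they need later neighbors of their own. We discard those for which we cannot provide enough.

\begin{claim}\label{claim:clean}
There are a nonempty family $\QQ''\subseteq\QQ'$ and a set $W'\subseteq W$ containing
\[
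A\defeq\bigcup_{Q\in\QQ''}A_Q\qquad\text{and}\qquad B\defeq\bigcup_{Q\in\QQ''}B_Q
\]
such that:
\begin{enumerate}[label=(\alph*)]
\item\label{item:a} every $v\in W'\setminus(A\cup B)$ has at least $3\,\ex(v)$ neighbors in $A$;
\item\label{item:b} for every $Q\in\QQ''$, at least $r/2$ vertices of $A_Q$ have at most $b$ neighbors in $W\setminus W'$.
\end{enumerate}
\end{claim}
\begin{proof}
Start with $\QQ''=\QQ'$ and $W'=W$. As long as possible, either delete from $W'$ a vertex violating \ref{item:a}, or delete from $\QQ''$ a clique violating \ref{item:b}. In the latter case the vertices of the clique stay in $W'$, and $A$ and $B$ are updated. We must show that some clique survives.

When a clique $Q$ is deleted, at least $br/2$ edges join $A_Q$ to previously deleted vertices. Each such edge joined its deleted end $v$ to $A$ at the time $v$ was deleted, and $v$ then had fewer than $3\,\ex(v)$ neighbors in $A$. By \eqref{eq:excess}, there are at most $3gn$ such edges over all deleted cliques. Since $gM^2\leq t^{0.03}=o(b)$, the number of deleted cliques is at most
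\[
\frac{6gn}{br}\,=\,O\!\left(\frac{gMn}{bq}\right)\,=\,o\!\left(\frac n{qM}\right),
\]
which is less than $|\QQ'|$.
\end{proof}

It remains to choose the vertices that do the saving. We adapt Alon's Local Lemma argument for independent transversals \cite{Alon}.

\begin{claim}\label{claim:savers}
There is a set $S\subseteq A$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{item:i} $|S\cap A_Q|=h^2$ for every $Q\in\QQ''$;
\item\label{item:ii} every vertex of $S$ has at most $b$ neighbors in $W\setminus W'$ and at most $b$ neighbors in $S$;
\item\label{item:iii} every $v\in W'\setminus(A\cup B)$ has at least $\ex(v)$ neighbors in $A\setminus S$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\rho\defeq\lfloor r/(2h^2)\rfloor$. Then $d/\rho=O(Mh^2)=O(t^{0.03})$, so $d/\rho=o(b)$ and $\rho\geq d^{0.9}$. For each $Q\in\QQ''$, choose $h^2$ disjoint sets of size $\rho$, called \emphd{cells}, among the vertices of $A_Q$ given by Claim~\ref{claim:clean}\ref{item:b}. Form $S$ by picking one vertex from each cell, uniformly and independently. This ensures \ref{item:i} and the first part of \ref{item:ii}.

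For each $v\in W'\setminus(A\cup B)$, fix $\ex(v)$ disjoint triples of neighbors of $v$ in $A$. Call a set \emphd{forbidden} if it is one of these triples, or if it consists of a vertex of $A$ together with $b$ of its neighbors in $A$. It suffices to choose $S$ so that it contains no forbidden set.

A forbidden set $X$ can lie in $S$ only if its elements belong to distinct cells, and then it does so with probability $\rho^{-|X|}$. A vertex of $A$ has degree at most $2d$. So it lies in at most $2d$ of the triples, and in at most
\[
\binom{2d}b+2d\binom{2d-1}{b-1}\,=\,(b+1)\binom{2d}b
\]
forbidden sets of the second kind. The bad events involving a given cell therefore have total probability at most
\[
\frac{2d}{\rho^2}+(b+1)\binom{2d}b\rho^{-b}\,\leq\,2d^{-0.8}+(b+1)\left(\frac{2ed}{b\rho}\right)^b\,\leq\,2d^{-0.8}+(b+1)2^{-b}\,=\,o(1/b).
\]
Each bad event involves at most $b+1$ cells, so Theorem~\ref{theo:LLL} applies.
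\end{proof}

Let $H\defeq G[W']$, and let $\eta$ equal $h$ on $A\cup B$ and $\ex$ elsewhere. The vertices of $A\cup B$ are low, so $\eta\geq\ex$. Order $V(H)$ by listing the sets
\[
S,\qquad W'\setminus(A\cup B),\qquad A\setminus S,\qquad B,
\]
each in an arbitrary order. A vertex of $A_Q$ has the $h$ vertices of $B_Q$ as later neighbors. A vertex $v\in W'\setminus(A\cup B)$ has at least $\ex(v)$ later neighbors by Claim~\ref{claim:savers}\ref{item:iii}. If $u\in S\cap A_Q$ and $w\in B_Q$, then Claim~\ref{claim:savers}\ref{item:ii} and \eqref{eq:split} give
\[
\deg_{\succeq u}(u)\,\geq\,\deg_W(u)-2b\,\geq\,\deg_W(w)+b\,\geq\,\deg_{\succeq u}(w)+h,
\]
so $(u,w)$ is admissible. For each $Q\in\QQ''$, divide the $h^2$ vertices of $S\cap A_Q$ equally among the $h$ vertices of $B_Q$. By Lemma~\ref{lemma:order}, the graph $H$ is $\eta$-reducible, and hence $\ex$-reducible. This contradiction proves Theorem~\ref{theo:main}. \qed

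\end{document}
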